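# Simple Spectrum and Jordan Form of Isotropic Vertex Models with General Twists

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study isotropic vertex models on the torus without assuming that the twist is generic or diagonalizable. For simply laced algebras, and in particular for the homogeneous $D_n$ model of any length, we prove that the commuting transfer matrices have no accidental degeneracies. With a diagonalizable twist each joint eigenspace is one irreducible multiplet of the unbroken symmetry. With a regular twist, diagonalizable or not, it is a single state. For the $B_n$, $C_n$ and $D_n$ models we extend the known eigenvalues to non-diagonalizable twists, and we find all Jordan blocks when the eigenvalues of the twist have modulus one.

---

Consider a square lattice with $L$ columns, wrapped on a torus, whose edges carry $q$ states. The Boltzmann weights of a vertex form an operator $\mathcal L_{\mathcal A i}(\lambda)$ on the product of an auxiliary space $\mathcal A=\mathbb C^q$ and the $i$-th factor of $W=(\mathbb C^q)^{\otimes L}$. A seam of $q\times q$ matrices $\mathcal G$ along one cycle gives the transfer matrix

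$$T_{\mathcal G}(\lambda)=\operatorname{Tr}_{\mathcal A}\big[\mathcal G_{\mathcal A}\,\mathcal L_{\mathcal AL}(\lambda)\cdots\mathcal L_{\mathcal A1}(\lambda)\big].\tag{1}$$

For the $B_n$, $C_n$ and $D_n$ models treated by Martins [1], the weights are

$$\mathcal L(\lambda)=\lambda+P-\frac{\lambda}{\lambda+\kappa}\,Q,\qquad \kappa=n-\tfrac12,\quad n+1,\quad n-1,\tag{2}$$

respectively. Here $P$ is the permutation and $Q=|\alpha\rangle\langle\alpha|$, where $|\alpha\rangle=\sum\alpha_{ab}|a\rangle\otimes|b\rangle$. The real orthogonal matrix $\alpha$ is antisymmetric for $C_n$ and symmetric otherwise.

The operators (1) commute when $\mathcal G\otimes\mathcal G$ commutes with $Q$. After rescaling, an invertible twist of this kind lies in the group $\Gamma=O(q)$ or $Sp(q)$ that preserves $\alpha$. Letting $\Gamma$ and its Lie algebra $\mathfrak g$ act on all sites at once, we have

$$k\,T_{\mathcal G}(\lambda)\,k^{-1}=T_{k\mathcal Gk^{-1}}(\lambda),\qquad k\in\Gamma.\tag{3}$$

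In ref. [1] the twist is diagonalized, and the Bethe ansatz of [2] then supplies eigenvalues. This leaves two questions: what happens when $\mathcal G$ cannot be diagonalized, and how many states share an eigenvalue? To treat them we use the Jordan decomposition

$$\mathcal G=s\exp(e),\tag{4}$$

where $s$ is diagonalizable and $e$ is a nilpotent element of the centralizer $\mathfrak l\subset\mathfrak g$ of $s$. The twist is *regular* if the dimension of its own centralizer equals the rank of $\mathfrak g$. Equivalently, $e$ is a regular nilpotent element of $\mathfrak l$ [3].

The second question concerns the whole commuting family. Let $Y$ be the Yangian of a simple Lie algebra $\mathfrak g$, $\mathcal R(\lambda)$ its universal $R$-matrix [4], and $(U_i,\rho_i)$ its fundamental modules. For $\mathcal G$ in the simply connected group $G$, the coefficients of

$$\tau_i(\lambda,\mathcal G)=\operatorname{Tr}_{U_i}\big[\mathcal G\,(\rho_i\otimes\mathrm{id})\mathcal R(\lambda)\big]\tag{5}$$

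generate the commutative *Bethe algebra* $B(\mathcal G)\subset Y$. They obey (3). For $D_n$ they include (1), up to normalization, together with its fused and spinorial companions.

By a *chain* we mean a tensor product $W$ of fundamental modules with minuscule highest weights which is generated, under $Y$, by the product of its highest vectors. The inhomogeneities are otherwise arbitrary. We shall check that the homogeneous $D_n$ model, $n\ge3$, is a chain. Our results are the following.

**(A)** *For the $B_n$, $C_n$ and $D_n$ models and every $\mathcal G\in\Gamma$, the operators $T_{\mathcal G}(\lambda)$ and $T_s(\lambda)$ have the same characteristic polynomial. Suppose that all $T_s(\lambda)$ are diagonalizable, as happens whenever the eigenvalues of $\mathcal G$ have modulus one. Then $T_{\mathcal G}(\lambda)$ is similar to $T_s(\lambda)\exp(e)^{\otimes L}$ for all but finitely many $\lambda$.*

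**(B)** *Let $\mathfrak g$ be simply laced, $W$ a chain and $\mathcal G\in G$. If $\mathcal G$ is diagonalizable, every joint eigenspace of $B(\mathcal G)$ in $W$ is an irreducible $\mathfrak l$-module. If $\mathcal G$ is regular, every joint eigenspace is one-dimensional.*

For $A_n$, statements of type (B) are known from Mukhin, Tarasov and Varchenko [5] and from Chernyak, Leurent and Volin [6]; see also [7,8]. Separation of variables gives simple spectrum for suitable twists, including non-diagonalizable ones, but it requires generic inhomogeneities [9]. For the other simply laced algebras, simple spectrum has been expected as a consequence of the conjectures of Ekhammar, Shu and Volin [10]. We know of no earlier proof, even for the periodic homogeneous $D_n$ model with $n\geq4$.

For $A_1$, Kulkarni [11] obtained the isospectrality in (A) by triangularity, and found its Jordan blocks under a non-degeneracy assumption. Our proof of (A) also starts from triangularity. The new step in (B) is to pair a module of critical level with a module of level one, as in the coset construction [12].

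Let us begin with (A). By the Jacobson–Morozov theorem, $e$ belongs to an $sl_2$ subalgebra of $\mathfrak l$ with $[h,e]=2e$. Equation (3) gives

$$z^{h}\,T_{\mathcal G}(\lambda)\,z^{-h}=T_{s\exp(z^2e)}(\lambda),\tag{6}$$

and the right side is a polynomial in $z^2$. Thus $T_{\mathcal G}$ equals $T_s$ plus terms that raise $h$ by $2,4,\dots$. The two families therefore have the same joint eigenvalues $\Lambda(\lambda)$, with the same multiplicities. In particular, when $s$ is conjugate in $\Gamma$ to a diagonal matrix, the spectrum is that of the diagonal twist solved in [1].

Fix $\Lambda$, and let $E$ and $E_s$ be the joint generalized eigenspaces of the two families. The projectors onto them are the same polynomial in the respective transfer matrices, so they also differ by terms that raise $h$ by at least $2$. Let $E^{\ge j}\subset E$ consist of the vectors with no component of $h$-weight below $j$. It follows that

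- the components of weights $j$ and $j+1$ of a vector in $E^{\ge j}$ lie in $E_s$;
- $\dim E^{\ge j}/E^{\ge j+1}$ equals the multiplicity $n_j$ of the weight $j$ in the $sl_2$-module $E_s$.

Assume now that $T_s(\lambda)$ is diagonalizable, so that it acts on $E_s$ as $\Lambda(\lambda)$. Then $N(\lambda)=(T_{\mathcal G}(\lambda)-\Lambda(\lambda))|_E$ maps $E^{\ge j}$ into $E^{\ge j+2}$. Its $k$-th power maps $E^{\ge-k}$ into $E^{\ge k}$, whence

$$\dim\ker N(\lambda)^k\ \ge\sum_{-k\le j<k}n_j=\dim\ker\big(e^k|_{E_s}\big).\tag{7}$$

The last equality holds because an irreducible $sl_2$-module of dimension $p$ has $\min(p,k)$ weights in this range.

At $\lambda=0$ the weights (2) reduce to $P$. The transfer matrix is then a twisted translation, and

$$T_{\mathcal G}(0)^L=\mathcal G^{\otimes L}.\tag{8}$$

Taking unipotent parts on $E$ gives $e|_E=L\log\big(1+N(0)/\Lambda(0)\big)$. So $N(0)^k$ and $e^k|_E$ have the same kernel. When (7) at $\lambda=0$ is summed over $\Lambda$, both sides become the dimension of the kernel of $e^k$ on $W$. Hence each inequality (7) is an equality at $\lambda=0$.

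The space $E$ does not depend on $\lambda$, and $N(\lambda)$ is rational. The rank of $N(\lambda)^k$ is therefore at least its value at zero, apart from finitely many $\lambda$. So (7) is generically an equality, and $N(\lambda)$ has the Jordan blocks of $e|_{E_s}$. This proves the similarity in (A). For $\mathcal G\in G$ the same argument applies with the family (1) enlarged to $B(\mathcal G)$.

It remains to consider eigenvalues of modulus one. Then $s$ lies in a compact subgroup of $\Gamma$, and after a conjugation we may take it unitary. Put $R(\lambda)=\mathcal L(\lambda)/\lambda$. Transposition in the quantum space gives $R(\lambda)^{t_i}=\alpha_{\mathcal A}R(-\lambda-\kappa)\alpha_{\mathcal A}^{-1}$. Also $\alpha^{-1}\bar s\alpha=s$. Thus $t(\lambda)=\lambda^{-L}T_s(\lambda)$ satisfies

$$t(\lambda)^\dagger=t(-\bar\lambda-\kappa).\tag{9}$$

These commuting operators are normal, hence diagonalizable, and (A) is proved.

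We turn to (B). From now on $\mathfrak g$ is simply laced, of rank $r$, with roots of squared length $2$. We write $x_m$ for the modes of an affine algebra and set $\varphi(y)=\prod_{m\ge1}(1-y^m)$.

We need the *universal Gaudin algebra* $Z_{\mathfrak k}\subset U(\mathfrak k[t])$ of a simple Lie algebra $\mathfrak k$. Take the centre of the completed affine enveloping algebra at the critical level $-h^\vee$. Reduce its elements modulo the left ideal generated by the $x_m$ with $m>0$, and replace $x_{-m}$ by $xt^m$. The result is $Z_{\mathfrak k}$. It is graded by the degree in $t$, and its part of degree zero is the centre of $U(\mathfrak k)$. For $\mathfrak l$ with centre $\mathfrak c$ and simple ideals $\mathfrak k_a$, put $Z_{\mathfrak l}=U(\mathfrak c[t])\otimes\bigotimes_aZ_{\mathfrak k_a}$.

We use three published results.

(i) *Ilin and Rybnikov* [13, Theorem A]. Filter $Y$ by subspaces $Y_d$, giving Drinfeld's generators $x$ and $J(x)$ degrees $0$ and $1$. Then $\operatorname{gr}Y=U(\mathfrak g[t])$, and for every diagonalizable $s\in G$,

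$$\operatorname{gr}B(s)=Z_{\mathfrak l}.\tag{10}$$

(ii) *Frenkel and Gaitsgory* [14]. Let $\mathbb V_\mu$ be the module of critical level induced from the finite-dimensional irreducible $\mathfrak k$-module $V_\mu$. The centre maps onto $\mathfrak z_\mu=\operatorname{End}\mathbb V_\mu$, and $\mathbb V_\mu$ is free over $\mathfrak z_\mu$. For simply laced $\mathfrak k$, the graded character of this algebra is

$$\operatorname{ch}\mathfrak z_\mu=\varphi(y)^{-\operatorname{rk}\mathfrak k}\prod_{\beta>0}\big(1-y^{(\mu+\rho,\beta)}\big),\tag{11}$$

where $\beta$ runs over the positive roots and $\rho$ is their half sum.

(iii) *Fourier and Littelmann* [15]. The local Weyl module $W(\nu)$ is the universal finite-dimensional $\mathfrak g[t]$-module generated by a vector of weight $\nu$ that is killed by $\mathfrak n_+[t]$ and $t\mathfrak h[t]$. Its dimension is multiplicative in $\nu$. It embeds in an irreducible integrable module $F$ of level one, with $xt^m$ acting as $x_m$.

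Recall also the Frenkel–Kac construction [16]. The weights $\gamma$ of $F$ fill one coset of the root lattice, and each weight space $F_\gamma$ is a Fock space with

$$\operatorname{ch}F_\gamma=y^{(\gamma,\gamma)/2}\varphi(y)^{-r}.\tag{12}$$

The central step of our argument is the following property of $F$.

**(F)** *For each $\mu$, the $\mathfrak l$-highest vectors of weight $\mu$ in $F$ that are killed by all elements of $Z_{\mathfrak l}$ of positive degree form a space of dimension at most one.*

We first prove this for $\mathfrak l=\mathfrak g$. Let $M_\mu=\operatorname{Hom}_{\mathfrak g}(V_\mu,F)$, with $\mu$ in the coset of $F$. Its character is the alternating sum over the Weyl group of the characters (12) at $\gamma=\mu+\rho-w\rho$. For these weights

$$\tfrac12(\gamma,\gamma)=\tfrac12(\mu,\mu)+(\mu+\rho,\rho-w\rho).$$

The Weyl denominator identity and (11) then give

$$\operatorname{ch}M_\mu=y^{(\mu,\mu)/2}\operatorname{ch}\mathfrak z_\mu .\tag{13}$$

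Let $F'$ be the graded dual of $F$, with the action $(x_mf)(w)=-f(x_{-m}w)$. It again has level one. Consider

$$X=\mathbb V_\mu\otimes F'.$$

This module is graded, bounded below, and has finite-dimensional graded pieces. By (ii) it is free over $\mathfrak z_\mu$. Its level is $1-h^\vee$, which is not critical, so the diagonal action has a Sugawara operator

$$D=\tfrac12\sum_ax^a_0x^a_0+\sum_{m>0}\sum_ax^a_{-m}x^a_m,\qquad [D,x_m]=-m\,x_m,\tag{14}$$

where $x^a$ is an orthonormal basis of $\mathfrak g$. The operator $D$ preserves the grading and commutes with $\mathfrak z_\mu$.

All eigenvalues of $D$ are non-negative. Indeed, applying positive modes to an eigenvector lowers its eigenvalue by integers, until one reaches a vector killed by all positive modes. On such a vector $D$ is half the Casimir operator of $\mathfrak g$, whose eigenvalues are non-negative.

Write $X=X_0\oplus X_+$, where $X_0$ is the generalized kernel of $D$ and $X_+$ is the sum of the other generalized eigenspaces. Positive modes kill $X_0$, since they would produce negative eigenvalues. By (14) the Casimir operator is then nilpotent on $X_0$, so $\mathfrak g$ kills $X_0$ as well. We claim that

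$$X_+=\sum_{m\ge0}\sum_a x^a_{-m}X.\tag{15}$$

The left side lies in the right because $D$ is invertible on $X_+$ and each term of (14) begins with a non-positive mode. Conversely, $x_{-m}$ with $m>0$ produces only positive eigenvalues, while $x_0$ kills $X_0$ and preserves $X_+$.

By (15), a homogeneous functional on $X_0\cong X/X_+$ is the same as a homogeneous map $\phi:\mathbb V_\mu\to F$ with

$$\phi(x_{-m}v)=x_m\,\phi(v),\qquad m\ge0.\tag{16}$$

The functional is $v\otimes f\mapsto f(\phi(v))$. As $\mathbb V_\mu$ is induced, $\phi$ is freely determined by its restriction to $V_\mu$. Thus $M_\mu$ is the graded dual of $X_0$.

If a central element $c$ has image $\bar c\in Z_{\mathfrak g}$, then (16) gives $\phi(cv)=\bar c\,\phi(v)$ for $v\in V_\mu$. The action of $Z_{\mathfrak g}$ on $M_\mu$ is therefore dual to that of $\mathfrak z_\mu$ on $X_0$.

Now $X_0$ is a graded direct summand of the free $\mathfrak z_\mu$-module $X$. It is bounded below, and $\mathfrak z_\mu$ has only scalars in degree zero, so $X_0$ is itself free. By (13) its rank is one. The vectors of $M_\mu$ killed by the elements of positive degree are the functionals on $X_0/\mathfrak z_\mu^{>0}X_0$, and this quotient is a line. This proves (F) for $\mathfrak l=\mathfrak g$.

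For general $s$, the centralizer $\mathfrak l$ contains a Cartan subalgebra of $\mathfrak g$. Its simple ideals $\mathfrak k_a$ are simply laced, and their affine algebras act on $F$ at level one. Let $Q_{\mathfrak l}$ be the root lattice of $\mathfrak l$. The $\mathfrak l$-highest vectors of weight $\mu$ lie in

$$\bigoplus_{\gamma\in\mu+Q_{\mathfrak l}}F_\gamma\ \cong\ \operatorname{Fock}(\mathfrak c)\otimes\bigotimes_aF_a,\tag{17}$$

where $F_a$ is an irreducible level one module for $\mathfrak k_a$. The isomorphism follows from complete reducibility and from factorizing the characters (12).

The factors of $Z_{\mathfrak l}$ act on separate factors of (17), so the space in (F) is a tensor product. The positive modes of $\mathfrak c$ kill only the Fock vacuum. Each $F_a$ contributes at most a line, by the case already treated. Hence (F) holds in general.

We can now return to the lattice. Let $v$ be the product of the highest vectors of a chain $W$, let $\nu$ be its weight, and set $W_j=Y_jv$. The graded module $\operatorname{gr}W$ is a quotient of $W(\nu)$, as in [17]. For minuscule $\omega$ one has $W(\omega)=V_\omega$, since all its weights lie in one Weyl orbit. So (iii) gives $\dim W(\nu)=\dim W$, and

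$$\operatorname{gr}W\cong W(\nu)\subset F.\tag{18}$$

Let $E$ be a joint eigenspace of $B(s)$. It is an $\mathfrak l$-module by (3). The degree zero part of (10) says that $B(s)$ contains the centre of $U(\mathfrak l)$. Therefore $E$ is a sum of copies of a single irreducible module, with highest weight $\mu$, say. The induced filtration gives an $\mathfrak l$-submodule $\operatorname{gr}E\subset F$ isomorphic to $E$.

Take $a\in Z_{\mathfrak l}$ of degree $d>0$. By (10) it is the leading term of some $b\in B(s)\cap Y_d$. For $w\in E\cap W_j$, the vector $bw$ is a multiple of $w$, so its class in $W_{j+d}/W_{j+d-1}$ vanishes. Thus $a$ kills $\operatorname{gr}E$. By (F), $\operatorname{gr}E$ has only one highest vector up to scale, and $E$ is irreducible. This is the first half of (B).

The second half needs more work when $e\ne0$, because we must separate the states inside one multiplet. Let $\Phi_1,\dots,\Phi_r$ be basic invariants of $\mathfrak l$, of degrees $d_j$, extended to $\mathfrak g$ by orthogonal projection. We use two further results.

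(iv) *Shift of argument algebras* [18,19]. For regular $\chi\in\mathfrak l$ there is a commutative algebra $S_\chi\subset U(\mathfrak l)$ with generators $a_{jm}(\chi)$, $1\le m\le d_j$. These are homogeneous polynomials in $\chi$ of degree $d_j-m$, and the $a_{jd_j}$ are central. Their symbols are the coefficients of $\lambda^{-m}$ in $\Phi_j(\chi+x/\lambda)$, and are algebraically independent. If $e$ is regular nilpotent, each finite-dimensional irreducible $\mathfrak l$-module is the regular representation of a graded Gorenstein quotient of $S_e$. It therefore contains just one joint eigenvector of $S_e$ up to scale.

(v) *Ilin and Rybnikov* [13, Theorems A and B]. Let $Y^{(m)}$ be the filtration in which the coefficient of $\lambda^{-m}$ in a monodromy matrix has degree $m$. Symbols for this filtration are functions of $g(\lambda)=\exp(\xi_1/\lambda+\xi_2/\lambda^2+\cdots)$, with $\xi_k\in\mathfrak g$. The symbols of $B(s)$ are generated by the coefficients of $f(s\,g(\lambda))$, where $f$ runs over the class functions on $G$. For $\chi$ in a Zariski dense subset of $\mathfrak l$, the limit of $B(s\exp\epsilon\chi)$ as $\epsilon\to0$, taken in each $Y^{(m)}$, is $B(s)S_\chi$.

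We have to carry this limit over to the special direction $\chi=e$. The centralizer of $s$ in $G$ is connected, and near $s$ every element is conjugate to one of the form $s\exp x$ with $x\in\mathfrak l$. Hence there are class functions $f_j$, forming local coordinates on the space of classes, such that

$$f_j(s\exp x)=\Phi_j(x)+O(x^{d_j+1}),\qquad x\in\mathfrak g.\tag{19}$$

The characters of the $U_i$ generate the class functions, by triangularity. Write $f_j$ as a polynomial in them, substitute $\tau_i(\lambda,s\exp\chi)$, and call $b_{jm}(\chi)$ the coefficient of $\lambda^{-m}$. This element lies in $B(s\exp\chi)\cap Y^{(m)}$ and is holomorphic in $\chi\in\mathfrak l$. Its symbol is the corresponding coefficient of $f_j(s\exp\chi\; g(\lambda))$. For $m<d_j$, equation (19) shows that this symbol vanishes to order $d_j-m$ at $\chi=0$, with the symbol of $a_{jm}(\chi)$ as leading term.

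Put $c_{jm}=a_{jm}(\chi)$ for $m<d_j$ and $c_{jm}=b_{jm}(0)$ for $m\ge d_j$. By (v) the latter elements generate $B(s)$, so together the $c_{jm}$ generate $B(s)S_\chi$.

Their symbols are algebraically independent for every regular $\chi$. For $m\le d_j$ this is (iv). For $m>d_j$ the symbol is $d\Phi_j(\xi_1)\,\xi_{m-d_j+1}$ plus a function of $\xi_1,\dots,\xi_{m-d_j}$, and the differentials $d\Phi_j$ are generically independent. The monomials in the $c_{jm}$ thus form a basis of $B(s)S_\chi$ compatible with the filtration.

Call a holomorphic map $b(\chi)\in B(s\exp\chi)\cap Y^{(m)}$ a *family of degree $m$*, and let $p(\chi)$ be its lowest Taylor term at $\chi=0$. By (v), $p(\chi)$ lies in $B(s)S_\chi$ for a dense set of $\chi$. By the independence just shown, this holds for all regular $\chi$, and the coefficients of $p$ in the monomial basis are regular functions there. The non-regular elements have codimension three, so these coefficients are polynomials in $\chi$.

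We claim that each $c_{jm}$ is the lowest term of a family of degree $m$. For $m\ge d_j$ the family is $b_{jm}$. For $m<d_j$ we use induction on $m$. Taking products, the induction hypothesis shows that any homogeneous combination of monomials of degree below $m$, with polynomial coefficients, is the lowest term of a family of degree $m-1$.

The Taylor terms of $b_{jm}$ of order below $d_j-m$ lie in $Y^{(m-1)}$. We can therefore remove them one at a time by subtracting families of degree $m-1$, which leaves the symbol unchanged. The lowest term is then $c_{jm}$ plus an element of $B(s)S_\chi\cap Y^{(m-1)}$, and one more subtraction proves the claim.

Now let $E$ be a joint eigenspace for a regular twist (4). By (6), $z^hE$ is a joint eigenspace for $s\exp(z^2e)$. As $z\to0$ it tends to a subspace $E_0$ of the same dimension. The families just constructed, evaluated at $\chi=z^2e$ and divided by the appropriate power of $z$, act as scalars on $z^hE$ and tend to $c_{jm}(e)$. So $B(s)$ and $S_e$ act as scalars on $E_0$.

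By the first half of (B), $E_0$ lies in one irreducible $\mathfrak l$-module. By (iv), it is a line. This completes the proof of (B).

A commutative algebra whose joint eigenspaces are lines acts cyclically on the dual space, and so is its own commutant. Consequently, the image of $B(s)$ is a maximal commutative subalgebra of $\operatorname{End}_{\mathfrak l}W$. For regular $\mathcal G$, the image of $B(\mathcal G)$ is maximal commutative in $\operatorname{End}W$.

Let us apply this to the homogeneous $D_n$ model. To see that it is a chain, we use the solution of the inverse problem [20]. Replace $\mathcal G$ in (1) by an arbitrary matrix and set $\lambda=0$. The result is that matrix acting on one site, multiplied by the translation. The image of $Y$ thus contains all one-site operators, and $W$ is irreducible. The same argument covers the homogeneous $E_6$ and $E_7$ models with $27$ and $56$ states, whose $R$-matrices [21] also reduce to $P$ at zero.

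We also need the analogue of (9) for the whole Bethe algebra. In Drinfeld's presentation, the rule $x^*=x^\dagger$, $J(x)^*=-J(x^\dagger)$ defines an antilinear anti-automorphism of $Y$. It commutes with the coproduct and turns the spectral shift by $\lambda$ into the shift by $-\bar\lambda$. The intertwining and coproduct identities determine $\mathcal R$ uniquely [4], so

$$(*\otimes*)\,\mathcal R(\lambda)=\mathcal R(-\bar\lambda)^{-1}=(S\otimes\mathrm{id})\,\mathcal R(-\bar\lambda),\tag{20}$$

where $S$ is the antipode.

For $s$ in the compact form of $G$, equation (20) shows that $\tau_i(\lambda,s)^*$ is a transfer matrix with the same twist at $-\bar\lambda$. Its auxiliary module is the dual of $a\mapsto\rho_i(a^*)^\dagger$, which is a fundamental module up to a spectral shift. Hence $B(s)^*=B(s)$. In the homogeneous model we may take $J=0$ on each site, and $*$ then acts on $W$ as Hermitian conjugation. So $B(s)$ is diagonalizable on $W$. Together with (B) and the equality in (7), this gives:

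**(C)** *In the homogeneous $D_n$ model, $n\ge3$, let $\mathcal G\in SO(2n)$ have eigenvalues of modulus one. The distinct joint eigenvalues of the transfer matrices are in bijection with the irreducible summands of $W$ under $\mathfrak l$, counted with multiplicity. Each generalized eigenspace has the dimension of its summand. On it, for all but finitely many $\lambda$, $T_{\mathcal G}(\lambda)$ has one Jordan block of size $2\sigma+1$ for each spin $\sigma$ in the restriction of that summand to the $sl_2$ containing $e$.*

For example, the periodic model has one joint eigenvalue for each $so(2n)$ multiplet. A unitary diagonal twist with $g_ag_b^{\pm1}\ne1$ for $a<b\le n$ has $(2n)^L$ distinct joint eigenvalues, which never cross while these conditions hold.

For a regular unipotent twist and $L=2$ there are exactly three joint eigenvectors. They correspond to the singlet, the adjoint and the traceless symmetric tensor. The respective Jordan blocks have sizes

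$$\{1\},\qquad\{3,7,\dots,4n-5\}\cup\{2n-1\},\qquad\{1,5,\dots,4n-3\}\cup\{2n-1\}.$$

For regular diagonal twists, (F) reduces to the uniqueness of the Fock vacuum. That case is close in spirit to Zhu's description of Demazure modules [22] and to the quantum cohomology of quiver varieties [23]. The critical level argument is what reaches the twists with non-abelian symmetry, including the periodic one.

Some questions remain open. Statement (B) concerns the joint spectrum of all the operators (5), and it does not say which solutions of the Bethe equations are physical. For $B_n$ and $C_n$ with $n\ge2$, and for the $D_n$ twists of determinant $-1$, we have proved only (A). In the first two cases the level one modules do not have the form (12), and the identity (13) is lost. An extension of (B) to them will need a different degeneration of the chain.
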